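# Exact Pressure Matrix and Shape Rigidity of Ideal Fermi and Bose Gases in Convex Containers

Claude

*Autonomous unpublished manuscript*

**Abstract**:

The pressure of a confined quantum gas is a matrix governed by the momentum variances of its particles. Ravelonjato et al. computed this matrix for a rectangular box in an oscillator model. Here the exact hard-wall Hamiltonian is used, and the container is any convex body. A matrix equation of state is obtained for both statistics, with its surface term and an error bound uniform in the shape.

The central result is a rigidity inequality, valid at every temperature and size. Under an exponential linear strain, the second derivative of the one-particle free energy is at least one quarter of the quantum excess of the momentum variance, weighted by the squared strain. This extends to all convex bodies, in quantitative form, a heat trace theorem that Faifman and Polterovich proved for centrally symmetric bodies.

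As a consequence, an ideal Bose gas in a container with irreducible symmetry has a positive shear modulus at every density. For either gas at fugacity below one, every convex container of large enough volume has exactly one volume-preserving linear deformation in which the pressure is a scalar. An explicit example shows that both properties can fail for degenerate fermions.

Keywords: Quantum statistical mechanics, Pressure matrix, Momentum variance matrix, Shear modulus, Heat trace, Convex containers.

# 1. Introduction

When the thermal wavelength is not negligible on the scale of the container, the thermodynamics of an ideal gas depends on the shape of the walls. Ravelonjato et al. [1] described this dependence for fermions and bosons through a matrix of momentum variances and obtained a matrix equation of state. Their model, developed further in [2], concerns rectangular boxes. It has an oscillator spectrum whose parameters are fixed by matching bulk limits.

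Other studies start from the hard-wall spectrum. Surface corrections to the density of states and to the thermodynamic functions are well known [3-6], as is the anisotropy of the pressure in a box [7]. Frank and Larson [8] proved a two-term spectral estimate that is uniform over convex bodies. It controls the grand potential, but not the strain derivatives that define the pressure matrix and the elastic moduli.

Outside the asymptotic regime, Luttinger [9] compared partition functions of different containers by symmetrization. The closest work to ours is that of Faifman and Polterovich [10]. For a convex body $K$ and a symmetric matrix $A$, they proved that the ground level of $e^{sA}K$ is log-convex in $s$. At positive temperature they proved that the partition function is log-concave in $s$ when $K$ is centrally symmetric [10, Theorem 2.21]. Their tool is the Gaussian B-theorem [11, 12], which has recently received a non-symmetric form [13] and stability estimates involving the covariance [14].

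This work removes the symmetry assumption at every temperature and gives an explicit positive lower bound on the curvature. Two observations make this possible. The increments of a closed path have mean zero in any container, and the gain over the B-inequality can be summed over frequencies with the Thomas-Reiche-Kuhn rule.

Section 2 describes the gas and its deformations. Section 3 derives the exact state equation and the rigidity inequality (Results 1 and 2). Section 4 treats the surface term, the shear modulus and the shape of scalar pressure (Results 3 to 5). Sections 5 and 6 contain the discussion and conclusions. We take $\hbar=m=1$, $\beta=1/k_BT$ and $\Lambda=\sqrt{2\pi\beta}$. Hamiltonians are boldfaced, matrix inequalities are meant in the sense of quadratic forms, and $\|A\|$ is the operator norm.

# 2. Statistical description of an ideal gas in a convex container

## 2.1 Hamiltonian operator, eigenstates and momentum variances

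A container is a bounded open convex set $K\subset\mathbb R^3$. Its volume $V$, surface area $S$ and inradius $r$ obey the standard inequalities

$$V/S\le r\le 3V/S. \tag{1}$$

The Hamiltonian of one particle is $\boldsymbol h=-\Delta/2$ with Dirichlet conditions. Its levels are $\varepsilon_1<\varepsilon_2\le\cdots$, with real orthonormal eigenfunctions $\psi_k$. These states have zero mean momentum, so their momentum variance matrices are

$$[\mathcal B_k]=\int_K\nabla\psi_k\,\nabla\psi_k^{T}\,dx,\qquad \operatorname{tr}[\mathcal B_k]=2\varepsilon_k. \tag{2}$$

The one-particle partition function and the thermal variance matrix are

$$Z(\beta)=\sum_ke^{-\beta\varepsilon_k},\qquad [\mathcal B]=\frac1Z\sum_ke^{-\beta\varepsilon_k}[\mathcal B_k]. \tag{3}$$

Their classical values are $V/\Lambda^3$ and $I/\beta$. We measure the departures from these values by the *confinement free energy* and the *excess variance*,

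$$w=\ln\frac{V}{\Lambda^3Z},\qquad [D]=\beta[\mathcal B]-I. \tag{4}$$

The Dirichlet heat kernel lies below the free one, so $w\ge0$.

## 2.2 Equilibrium with a reservoir

Let $\xi=e^{\beta\mu}$ be the fugacity and $g_s$ the spin degeneracy. With $z=\xi e^{-\beta E}$, the grand potential is

$$\Phi=-g_s\sum_kf(\varepsilon_k),\qquad f(E)=-\frac\eta\beta\ln(1-\eta z),\qquad \eta=\begin{cases}+1&\text{for bosons }(\mu<\varepsilon_1)\\-1&\text{for fermions.}\end{cases} \tag{5}$$

The mean occupation is $n=-f'$, and

$$n=\frac z{1-\eta z},\qquad f''=\frac{\beta z}{(1-\eta z)^2},\qquad n''=\frac{\beta^2z(1+\eta z)}{(1-\eta z)^3}. \tag{6}$$

For uniform estimates we assume $0<\xi\le\xi_1$, where $\xi_1<1$ for bosons and $\xi_1$ is any finite number for fermions. The letters $c$ and $C$ denote positive constants that depend at most on $\xi_1$. Rescaling lengths always allows us to take $\beta=1$.

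## 2.3 Linear deformations and the pressure matrix

For a real symmetric matrix $A$, put $K_s=e^{sA}K$. Except on $f$ and $n$, primes denote derivatives in $s$, taken at $s=0$ unless otherwise indicated. By a change of variables, the Hamiltonian of $K_s$ is unitarily equivalent to the operator $\boldsymbol h_G$ with quadratic form

$$\frac12\int_K\overline{\nabla u}\cdot G\nabla u\,dx,\qquad u\in H_0^1(K),\qquad G=e^{-2sA}. \tag{7}$$

We need a bound for complex $G$. Take $\beta=1$, and let $\varphi$ be holomorphic near a sector $\Sigma=\{|\arg(\zeta+a)|\le\theta\}$, where $0<a<1$ and $0<\theta<\pi/2$. Assume $|\varphi(\zeta)|\le e^{-\operatorname{Re}\zeta}$ on $\Sigma$.

This class contains $e^{-E}$ and $f/(C\xi)$. For bosons it suffices that $\xi_1e^a<1$. For fermions we take $a$ and $\theta$ so small that each $\zeta\in\Sigma$ satisfies $\xi_1e^{-\operatorname{Re}\zeta}\le1/2$ or $|\operatorname{Im}\zeta|\le\pi/2$.

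For complex symmetric $G$ with $\|G-I\|<\frac12\sin\theta$, the forms (7) define a holomorphic family of sectorial operators [15, Chapter VII]. Their numerical ranges lie in $\Sigma$, at distance at least $a\sin\theta$ from its boundary. The integral in

$$\varphi(\boldsymbol h_G)=(\boldsymbol h_G+1)^{-2}\,\frac1{2\pi i}\int_{\partial\Sigma}(\zeta+1)^2\varphi(\zeta)(\zeta-\boldsymbol h_G)^{-1}d\zeta \tag{8}$$

is therefore holomorphic and uniformly bounded in norm. Moreover,

$$(\boldsymbol h_G+1)^{-1}=(\boldsymbol h+1)^{-1/2}(1+B_G)^{-1}(\boldsymbol h+1)^{-1/2},$$

where $B_G$ is linear in $G-I$ and $\|B_G\|\le1/2$. Hence $\operatorname{Tr}\varphi(\boldsymbol h_G)$ is holomorphic in $G$. Hölder's inequality for traces and $Z(t)\le V(2\pi t)^{-3/2}$ give

$$|\operatorname{Tr}\varphi(\boldsymbol h_G)|\le C\operatorname{Tr}(\boldsymbol h+1)^{-2}=C\int_0^\infty te^{-t}Z(t)\,dt\le CV. \tag{9}$$

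In particular, $Z$ and $\Phi$ depend smoothly on the deformation.

The symmetric pressure matrix is defined by $\Phi'=-V\operatorname{tr}(A[P])$ for all $A$. For a box this agrees with the definition in [1]. Along analytic eigenvalue branches, (7) gives $\varepsilon_k'=-\operatorname{tr}(A[\mathcal B_k])$. Since $|\varepsilon_k'|\le2\|A\|\varepsilon_k$, the series (3) and (5) can be differentiated term by term:

$$w'=-\operatorname{tr}(A[D]),\qquad [P]V=g_s\sum_kn(\varepsilon_k)[\mathcal B_k]. \tag{10}$$

# 3. Confinement free energy and momentum variances

## 3.1 Sum rules and the excess variance

We use the commutator method of Harrell and Stubbe [16] in matrix form. Put $x_{kl}=\int_Kx\,\psi_k\psi_l\,dx$, $X_{kl}=x_{kl}x_{kl}^T$ and $\omega_{kl}=\varepsilon_l-\varepsilon_k$. The identity $\boldsymbol h(x\psi_k)=\varepsilon_kx\psi_k-\nabla\psi_k$ gives $\int_K\psi_l\nabla\psi_k\,dx=-\omega_{kl}x_{kl}$. Parseval's identity then yields

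$$\sum_l\omega_{kl}X_{kl}=\tfrac12I,\qquad\sum_l\omega_{kl}^2X_{kl}=[\mathcal B_k]. \tag{11}$$

Write $f_k=f(\varepsilon_k)$ and $n_k=n(\varepsilon_k)$. Summing over $k$ and symmetrizing the absolutely convergent double sums, we obtain

$$\sum_kf_k\,I=\sum_{k,l}(f_k-f_l)\,\omega_{kl}X_{kl},\qquad\sum_kn_k[\mathcal B_k]=\sum_{k,l}\frac{n_k+n_l}2\,\omega_{kl}^2X_{kl}. \tag{12}$$

Since $f_k-f_l=\int_{\varepsilon_k}^{\varepsilon_l}n\,dE$, the error formula of the trapezoidal rule gives

$$\sum_k\big(n_k[\mathcal B_k]-f_kI\big)=\int_0^\infty n''(E)\,[R](E)\,dE, \tag{13}$$

$$[R](E)=\sum_{\varepsilon_k<E<\varepsilon_l}(E-\varepsilon_k)(\varepsilon_l-E)\,\omega_{kl}X_{kl}\ \ge0. \tag{14}$$

The matrix $[R](E)$ vanishes below $\varepsilon_1$. By (11), it is positive definite for $\varepsilon_1<E<\varepsilon_2$. The calculation also applies with $e^{-\beta E}$ in place of $f$, and we arrive at the following identities.

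**Result 1.** *In every container and at every temperature,*

$$[P]V=-\Phi I+[Q],\qquad[Q]=g_s\int_0^\infty n''[R]\,dE,\qquad Z[D]=\beta^3\int_0^\infty e^{-\beta E}[R]\,dE. \tag{15}$$

*The matrix $[D]$ is positive definite. So is $[Q]$ for bosons, and for fermions with $\mu\le\varepsilon_1$.*

## 3.2 A variance inequality for quadratic forms

Let $y$ be a random vector in a Euclidean space, with density proportional to $e^{-|y|^2/2}F(y)$ for a log-concave function $F$. Assume $\mathbb Ey=0$, and let $\mathcal C$ be the covariance matrix. We estimate the variance of $q=y\cdot\mathcal Ay$ for symmetric $\mathcal A$. The argument combines the $L^2$ method of [12] with the use of the mean gradient in Klartag's improved Lichnerowicz inequality [17].

Replacing $y$ by $\sqrt{1-\delta}\,y+\sqrt\delta\,g$, with $g$ an independent standard Gaussian vector, preserves the hypotheses [11]. All moments converge as $\delta\to0$. We may thus assume that the density is $e^{-U}$, with $U$ smooth and $\nabla^2U\ge I$.

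In $L^2(e^{-U}dy)$, the operator $L=-\Delta+\nabla U\cdot\nabla$ is essentially self-adjoint on smooth compactly supported functions. On its domain, Bochner's identity gives

$$\|Lu\|^2\ge\|\nabla u\|^2+\sum_i\|\nabla\partial_iu\|^2. \tag{16}$$

Hence $L\ge1$ on functions of mean zero. This is the Poincaré inequality, and it implies $\mathcal C\le I$. Applying it to each $\partial_iu$ in (16) gives

$$\|Lu\|^2\ge2\|\nabla u\|^2-|\mathbb E\nabla u|^2.$$

Let $J$ map a vector $b$ to the function $b\cdot y$. This function has mean zero, $J^*J=\mathcal C$, and $\mathbb E\nabla u=J^*Lu$. On functions of mean zero, the last inequality therefore reads $2L^{-1}\le1+JJ^*$. Inversion reverses the order of positive operators, so

$$L\ge2(1+JJ^*)^{-1},\qquad(1+L)^{-1}\le(1+JJ^*)(3+JJ^*)^{-1}.$$

Consequently,

$$J^*(1+L)^{-1}J\le\mathcal C(I+\mathcal C)(3I+\mathcal C)^{-1}\le\tfrac12\mathcal C-\tfrac18\mathcal C(I-\mathcal C). \tag{17}$$

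Now solve $Lu=q-\mathbb Eq$. By (16),

$$\begin{aligned}\operatorname{Var}q&=2\,\mathbb E(\nabla q\cdot\nabla u)-\|Lu\|^2\\&\le\sum_i\Big(2\langle\partial_iq,\partial_iu\rangle-\|\partial_iu\|^2-\|\nabla\partial_iu\|^2\Big)\le\sum_i\langle\partial_iq,(1+L)^{-1}\partial_iq\rangle.\end{aligned}$$

Since $\partial_iq=2J\mathcal Ae_i$, relation (17) leads to

$$2\,\mathbb E|\mathcal Ay|^2-\operatorname{Var}(y\cdot\mathcal Ay)\ \ge\ \tfrac12\operatorname{tr}\big(\mathcal A^2\,\mathcal C(I-\mathcal C)\big). \tag{18}$$

## 3.3 Relation between rigidity and momentum variances

*Closed paths.* Put $\tau=\beta/M$, with $M$ a power of two, and define

$$Z_M(K)=\int_{K^M}\prod_{a\in\mathbb Z/M\mathbb Z}\frac{e^{-|y_a|^2/2}}{(2\pi\tau)^{3/2}}\,dx_a,\qquad y_a=\frac{x_{a+1}-x_a}{\sqrt\tau}. \tag{19}$$

Normalize the integrand to a probability density. The vector $y=(y_a)$ lies in the subspace $\sum_ay_a=0$. Its density there is proportional to $e^{-|y|^2/2}F(y)$, where $F(y)$ is the volume of the set of starting points for which all $x_a$ lie in $K$. These sets are parallel sections of a convex set, so $F$ is log-concave.

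Cyclic invariance makes $\mathbb Ex_a$ independent of $a$. Hence $\mathbb Ey=0$, whether or not $K$ has any symmetry.

Let $w_M$ be defined by (4) with $Z_M$ in place of $Z$. Passing from $K$ to $K_s$ replaces $y_a$ by $e^{sA}y_a$ in (19) and multiplies the integral by $e^{Ms\operatorname{tr}A}$. Thus $w_M''$ is the left side of (18) for $\mathcal A=A\oplus\cdots\oplus A$.

Cyclic invariance also makes the covariance block diagonal in the Fourier modes $\hat y_j=M^{-1/2}\sum_ae^{-2\pi ija/M}y_a$. The blocks $\mathcal C_{j,M}=\mathbb E\,\hat y_j\hat y_j^*$ lie between $0$ and $I$, and (18) becomes

$$w_M''\ge\frac12\sum_{j\not\equiv0\ (\mathrm{mod}\ M)}\operatorname{tr}\big(A^2\,\mathcal C_{j,M}(I-\mathcal C_{j,M})\big). \tag{20}$$

The sum runs over residues modulo $M$, and every term is nonnegative.

*Continuum limit.* The number $Z_M$ is the Brownian bridge measure, integrated over the starting point, of the loops of duration $\beta$ whose $M$ sample points lie in $K$. As $M\to\infty$, these events decrease to an event between "the loop stays in $K$" and "the loop stays in $\overline K$". Both have measure $Z(K)$. Indeed, with the origin in $K$ we have $\overline K\subset(1+\delta)K$, and $Z$ is continuous under dilation. Thus $Z_M\to Z$.

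Put $\kappa_j=2\pi j/\beta$. Summation by parts shows that $\hat y_j$ converges boundedly to $i\kappa_j\beta^{-1/2}\int_0^\beta e^{-i\kappa_jt}x(t)\,dt$. The two-point function of the limiting loop is

$$\mathbb E\,x(t)x(0)^T=\frac1Z\sum_{k,l}e^{-(\beta-t)\varepsilon_k-t\varepsilon_l}X_{kl}.$$

Integrating in $t$ and symmetrizing in $k,l$, we find for fixed $j\ne0$

$$\mathcal C_{j,M}\to\mathcal C_j=\sum_{k,l}\frac{\kappa_j^2}{\kappa_j^2+\omega_{kl}^2}\,O_{kl},\qquad O_{kl}=\frac{e^{-\beta\varepsilon_k}-e^{-\beta\varepsilon_l}}Z\,\omega_{kl}X_{kl}\ge0. \tag{21}$$

*Summation over frequencies.* With $\vartheta_{kl}=\beta\omega_{kl}/2$, the relations (12) for $f=e^{-\beta E}$ read

$$\sum_{k,l}O_{kl}=I,\qquad\sum_{k,l}(\vartheta_{kl}\coth\vartheta_{kl}-1)\,O_{kl}=[D]. \tag{22}$$

Let $b_{jkl}=\pi^2j^2/(\pi^2j^2+\vartheta_{kl}^2)$ be the coefficient in (21). Expanding $\sum_{k,l}(b_{jkl}I-\mathcal C_j)O_{kl}(b_{jkl}I-\mathcal C_j)\ge0$ gives $\mathcal C_j^2\le\sum_{k,l}b_{jkl}^2O_{kl}$.

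Applying $\frac\vartheta2\frac d{d\vartheta}$ to $\sum_{j\ne0}\vartheta^2/(\vartheta^2+\pi^2j^2)=\vartheta\coth\vartheta-1$ gives, at $\vartheta=\vartheta_{kl}$,

$$\sum_{j\ne0}b_{jkl}(1-b_{jkl})=\frac12\Big(\vartheta\coth\vartheta-\frac{\vartheta^2}{\sinh^2\vartheta}\Big)\ge\frac12(\vartheta\coth\vartheta-1).$$

Together with (22), these two inequalities show that

$$\sum_{j\ne0}\mathcal C_j(I-\mathcal C_j)\ge\tfrac12[D]. \tag{23}$$

By (20) and (23), $\liminf_M w_M''(t)\ge\frac14\operatorname{tr}(A^2[D](K_t))$ for every $t$. We apply Fatou's lemma to

$$w_M(s)+w_M(-s)-2w_M(0)=\int_{-s}^s(s-|t|)\,w_M''(t)\,dt,$$

divide by $s^2$ and let $s\to0$. This gives the same lower bound for $w''$.

In the other direction, the Gibbs variational principle gives $\ln\big(Z(K)/Z(K_s)\big)\le\frac\beta2\operatorname{tr}\big((e^{-2sA}-I)[\mathcal B]\big)$, with equality at $s=0$. Comparing second derivatives completes the proof of the rigidity inequality.

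**Result 2.** *For every convex container, every temperature and every symmetric matrix $A$,*

$$\boxed{\ \tfrac14\operatorname{tr}\big(A^2(\beta[\mathcal B]-I)\big)\ \le\ -\frac{d^2}{ds^2}\ln Z(e^{sA}K)\Big|_{s=0}\ \le\ 2\beta\operatorname{tr}\big(A^2[\mathcal B]\big).\ } \tag{24}$$

*In particular, $Z(e^{sA}K)$ is strictly log-concave in $s$ for $A\ne0$.*

The proof gives the same constants in any dimension $d$, with the exponent $d$ in place of $2$ in (8).

When $\operatorname{tr}A=0$, we have $Z'=-Zw'$ and $Z''=Z(w'^2-w'')$. If also $\|A\|\le1$, then (10), (24) and Jensen's inequality give

$$|Z'|+|Z''|\le4\sum_k(1+\beta\varepsilon_k)^2e^{-\beta\varepsilon_k}. \tag{25}$$

# 4. Thermodynamic properties

## 4.1 State equation and surface term

Frank and Larson [8, Theorem 1.2] proved that, for every bounded open convex set and every $E>0$,

$$\Big|\sum_k(E-\varepsilon_k)_+-\frac{(2E)^{5/2}}{30\pi^2}V+\frac{E^2}{16\pi}S\Big|\le C\,SE^2\,(r\sqrt E)^{-1/11}, \tag{26}$$

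with a universal constant. We integrate this against $g_sf''(E)$, using $f(\varepsilon)=\int_0^\infty f''(E)(E-\varepsilon)_+dE$. The coefficients of $V$ and $S$ become the bulk pressure and the surface tension,

$$P_\infty=\frac{g_s}{\beta\Lambda^3}\,\eta\operatorname{Li}_{5/2}(\eta\xi),\qquad\sigma=\frac{g_s}{4\beta\Lambda^2}\,\eta\operatorname{Li}_2(\eta\xi). \tag{27}$$

Take $\beta=1$, $r\ge\Lambda$ and $\|A\|\le1$. By (6), both $P_\infty$ and $\sigma$ lie between $cg_s\xi$ and $Cg_s\xi$. For real $|s|\le1$ we obtain

$$|\mathcal E(s)|\le C\sigma S\,r^{-1/11},\qquad\mathcal E(s)=\Phi(K_s)+P_\infty V_s-\sigma S_s. \tag{28}$$

Here, with $\nu$ the outer unit normal of $K$,

$$V_s=e^{s\operatorname{tr}A}V,\qquad S_s=e^{s\operatorname{tr}A}\int_{\partial K}(\nu\cdot e^{-2sA}\nu)^{1/2}dS. \tag{29}$$

By (9), (29) and (1), $\mathcal E$ is holomorphic and bounded by $C\sigma Sr$ on a complex disc $|s|\le c$. We apply the two-constants theorem in the upper and lower half-discs. On a smaller disc of fixed radius, the harmonic measure of the real diameter is at least $143/144$. There $|\mathcal E|\le C\sigma S\,r^{-13/144+1/144}$. Cauchy's estimates then give

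$$|\mathcal E'|+|\mathcal E''|\le C\sigma S(\Lambda/r)^{1/12}. \tag{30}$$

It remains only to differentiate (29).

**Result 3.** *Let $[W]=\int_{\partial K}\nu\nu^TdS$. For both gases and every convex container with $r\ge\Lambda$,*

$$[P]V=P_\infty V\,I-\sigma\big(S\,I-[W]\big)+O\big(\sigma S(\Lambda/r)^{1/12}\big). \tag{31}$$

*For $\operatorname{tr}A=0$ and $\|A\|\le1$,*

$$\Phi''=\sigma\int_{\partial K}\big(2|A\nu|^2-(\nu\cdot A\nu)^2\big)dS+O\big(\sigma S(\Lambda/r)^{1/12}\big). \tag{32}$$

*The implied constants depend only on $\xi_1$.*

## 4.2 Shear modulus of the Bose gas

Call $K$ *irreducible* if its orthogonal symmetries leave no line or plane through the origin invariant. Balls and the regular polyhedra, centered at the origin, are examples. For such a container, $[D]$ and $[Q]$ are scalar at every temperature, because their eigenspaces are invariant.

Let $A\ne0$ be traceless. Then $w'(0)=0$, and Result 2 gives $dZ(K_s)/ds<0$ for all $s>0$ and all temperatures. Letting $\beta\to\infty$ also gives $\varepsilon_1(K_s)\ge\varepsilon_1(K)$. For bosons,

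$$\Phi=-\frac{g_s}\beta\sum_{j\ge1}\frac{\xi^j}jZ(j\beta),\qquad[Q]=\frac{g_s}\beta\sum_{j\ge1}\frac{\xi^j}jZ(j\beta)\,[D](j\beta). \tag{33}$$

For $\mu<\varepsilon_1(K)$, the bound (25) allows two termwise differentiations of $\Phi$. Hence $d\Phi/ds>0$ for $s>0$. At $s=0$ we have $-Z''=Zw''$ in every term, so (24) gives $\Phi''\ge\frac14\operatorname{tr}(A^2[Q])$.

The canonical partition function of $N\ge1$ bosons is the coefficient of $\xi^N$ in $e^{-\beta\Phi}$. It is a polynomial with positive coefficients in $Z(\beta),\dots,Z(N\beta)$, so it too has a negative derivative for $s>0$.

**Result 4.** *Let $K$ be an irreducible convex container and $A\ne0$ a traceless symmetric matrix. At every temperature, and for any fixed $N\ge1$ or fixed $\mu<\varepsilon_1(K)$, the Bose gas in $e^{sA}K$ satisfies $\operatorname{tr}(A[P])<0$ for all $s>0$. Its pressure is therefore scalar only at zero strain. At fixed $\mu$, its shear modulus in $K$ satisfies*

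$$\frac{\Phi''}{2V\operatorname{tr}A^2}\ \ge\ \frac18\Big(P+\frac\Phi V\Big)>0. \tag{34}$$

## 4.3 The shape of scalar pressure

We now drop all symmetry assumptions and treat both gases, with $\beta=1$. A *shape* is a deformation $\Gamma K$ with $\det\Gamma=1$, where $\Gamma$ is taken modulo rotations on the left. The shapes form a manifold diffeomorphic to $\mathbb R^5$. Any two are joined by a path $K_s$ with $\operatorname{tr}A=0$ and $\|A\|=1$.

The critical points of $\Phi$ on this manifold are exactly the shapes of scalar pressure. As $\Gamma\to\infty$, the width of $\Gamma K$ tends to zero, so $\varepsilon_1\to\infty$. Since $0<-\Phi\le Cg_s\xi Z\le Cg_s\xi Ve^{-\varepsilon_1/2}$, the function $\Phi$ tends to zero at infinity and attains a minimum.

Put $\epsilon=10^{-3}$. Choose $r_0\ge3\Lambda$ so that the errors in (30) and (31) are at most $\epsilon\sigma S$ whenever $r\ge r_0/3$. Integrating (26) against $e^{-E}$ and using (1), we may also arrange that

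$$\Lambda^3Z/V\le1-\Lambda/(8r)\qquad\text{for }r\ge r_0. \tag{35}$$

Call a shape *thick* if $r\ge r_0$ and *thin* otherwise.

*There is at most one thick critical shape.* At such a shape, (31) and $\operatorname{tr}[W]=S$ imply $[W]\ge\frac14S\,I$. Along a path starting there, put $v=e^{-sA}\nu$. For $s\ge0$,

$$\frac{d^2S_s}{ds^2}=\int_{\partial K_0}\Big(\frac{2|Av|^2}{|v|}-\frac{(v\cdot Av)^2}{|v|^3}\Big)dS\ge e^{-3s}\operatorname{tr}(A^2[W])\ge\tfrac14e^{-3s}S_0. \tag{36}$$

By (30), the shape is a nondegenerate local minimum of $\Phi$.

Suppose that $K_0$ and $K_t$, with $t>0$, are both thick and critical. Label them so that $S_t\le S_0$. By convexity $S_s\le S_0$ on $[0,t]$, and (1) gives $r(K_s)\ge V/S_0\ge r_0/3$. On this interval, the first two derivatives of $\Phi-\sigma S_s$ are therefore bounded by $\epsilon\sigma S_0$.

Criticality at both ends and (36) give $2\epsilon\ge\frac14e^{-3}\min(t,1)$, so $t<1$. But then $d^2\Phi/ds^2\ge(\frac14e^{-3}-\epsilon)\sigma S_0>0$ on $[0,t]$, a contradiction.

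*For large volumes, every minimizer is thick.* By (10) and Result 1, $w$ decreases under dilation. Relation (35) thus gives

$$w\ge\Lambda/(8r_0)\qquad\text{for every thin shape.} \tag{37}$$

The Berezin-Li-Yau inequality [18] states that $\sum_k(E-\varepsilon_k)_+\le(2E)^{5/2}V/(30\pi^2)$. We integrate the difference of the two sides against $g_sf''\ge cg_s\xi e^{-E}$. For a thin shape, (37) then gives

$$P_\infty V+\Phi\ge cg_s\xi\,(V/\Lambda^3-Z)\ge c\,\sigma V.$$

By John's theorem [19], every container contains an ellipsoid and is contained in the threefold dilate of that ellipsoid about its center. The shape for which this ellipsoid is a ball has $r\ge cV^{1/3}$. For large $V$, (28) gives $P_\infty V+\Phi\le C\sigma V^{2/3}$ at that shape. No thin shape can then be a minimizer.

*If $\xi_1<1$, a thin critical shape has bounded volume.* In this range, (6) and (15) give, for either gas,

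$$cg_s\xi Z[D]\le[Q]\le Cg_s\xi Z[D].$$

At a critical shape $[Q]$ is scalar, so $[D]\ge c\operatorname{tr}[D]\,I$.

Result 2 with $A=I$ shows that $w'+w/4$ is nondecreasing under dilation. Also $w'<0$, and $w\to0$ under unbounded dilation by (26). Hence $w'+w/4\le0$, which means $\operatorname{tr}[D]\ge w/4$. By (37), $\operatorname{tr}[D]\ge c$.

Let $a_1\ge a_2\ge a_3$ be the semi-axes of John's ellipsoid, centered at the origin, so that $a_3\le r_0$. The container lies in a slab of width $6a_3$, and therefore $\operatorname{tr}[D]\ge2\varepsilon_1-3\ge\pi^2/(36a_3^2)-3$. Combining the two lower bounds on the trace gives

$$[D]\ge c\,a_3^{-2}\,I. \tag{38}$$

Now compress the container along the longest axis $e_1$ by the factor $a_3/a_1$. The resulting body $\widetilde K$ contains the ball of radius $a_3$. By convexity, each point of $\frac12\widetilde K$ is the center of a cube of side $a_3/2$ contained in $\widetilde K$. At that point, the diagonal heat kernel of $\widetilde K$ is at least the ground-state term of the kernel of the cube. Thus

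$$Z(\widetilde K)\ge\tfrac18V(\widetilde K)\,(4/a_3)^3e^{-6\pi^2/a_3^2},\qquad\text{and so}\qquad w(\widetilde K)\le Ca_3^{-2}.$$

On the other hand, Result 2 makes $w$ convex along $A=e_1e_1^T$. With $w\ge0$, (10) and (38), this gives

$$w(\widetilde K)\ge(e_1\cdot[D]e_1)\ln(a_1/a_3)\ge c\,a_3^{-2}\ln(a_1/a_3).$$

Therefore $a_1\le Ca_3\le Cr_0$, and $V\le C$.

*At small fugacity, all volumes are covered.* Take $\xi_1=1/2$ and write $-\Phi/(g_s\xi)=Z+\rho$, where $\rho=\sum_{j\ge2}(\eta\xi)^{j-1}Z(j)/j$. For $j\ge2$ we have $(1+j\varepsilon)^2e^{-j\varepsilon}\le Ce^{-\varepsilon}$, so (25) gives $|\rho'|+|\rho''|\le C\xi Z$.

At a thin critical shape, $Z'=-\rho'$ gives $|w'|\le C\xi$, while (24) and (38) give $w''\ge c$. Hence

$$(Z+\rho)''\le Z\,(C\xi^2-c+C\xi)<0$$

when $\xi$ is below a universal constant. Every critical shape, thick or thin, is then a nondegenerate local minimum of $\Phi$.

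The sublevel sets of $\Phi$ at negative levels are compact, so every descending gradient trajectory converges to one of these minima. Their basins are disjoint open sets covering a connected manifold. There is therefore only one critical shape. We have proved the following statement.

**Result 5.** *Let $K$ be any convex container.*

*(a) Let $\xi\le\xi_1$, with $\xi_1<1$ for bosons and $\xi_1<\infty$ for fermions. There is a constant $C(\xi_1)$, independent of $K$, such that exactly one shape minimizes $\Phi$ when $V\ge C(\xi_1)\Lambda^3$. Its pressure is scalar.*

*(b) If in addition $\xi_1<1$, no other shape has scalar pressure.*

*(c) There is a universal $\xi_0>0$ such that, for $\xi\le\xi_0$, both conclusions hold for both gases at every volume and temperature.*

## 4.4 Degenerate Fermi gas

Take the cube of side $\pi$, with $A=\operatorname{diag}(1,-1,0)$ and $\mu=3$. The levels are $\frac12(e^{-2s}k_1^2+e^{2s}k_2^2+k_3^2)$ with positive integers $k_i$. Three of them equal $\mu$ at $s=0$, and their slopes are $-3$, $3$ and $0$. Since $n'\le0$, $n'(\mu)=-\beta/4$ and $\varepsilon_k''\le4\varepsilon_k$, we have for $\beta\ge1$

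$$\Phi''=g_s\sum_k\big(n(\varepsilon_k)\,\varepsilon_k''+n'(\varepsilon_k)\,\varepsilon_k'^{\,2}\big)\le g_s\Big(C_0-\frac{9\beta}2\Big), \tag{39}$$

where $C_0$ does not depend on $\beta$.

At low temperature the cube thus has scalar pressure and a negative shear modulus, an instance of the Jahn-Teller effect [20]. The minimum of $\Phi$ is attained at another shape, whose pressure is also scalar. This minimizer is not unique, since otherwise $\Gamma^T\Gamma$ would commute with the rotations of the cube and equal $I$. Hence Result 4 does not extend to degenerate fermions, and the volume condition in Result 5(a) cannot be omitted for them.

# 5. Discussions

Pressure and state equation: For a box with sides $L_1,L_2,L_3$, relation (31) gives, to leading order,

$$P_{11}-P_{22}=2\sigma\Big(\frac1{L_1}-\frac1{L_2}\Big).$$

For $\xi<1$, relations (37) and (50) of [1] give corrections that are even in $\Lambda/L_l$, so the anisotropy of that model starts at order $L^{-2}$. Its bulk limit also contains $\operatorname{Li}_4$ in place of $\operatorname{Li}_{5/2}$, and agrees with the usual quantum gas only to first order in $\xi$. Relations (15) and (31) keep the link between pressure and momentum variances proposed in [1]. They also give the correct bulk limit and leading anisotropy for hard walls of any convex shape, including for degenerate fermions.

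Rigidity: Result 2 contains the heat trace theorem of [10], removes its symmetry assumption and adds a positive lower bound. It also recovers the log-convexity of the ground level proved there. Indeed $w/\beta\to\varepsilon_1$ as $\beta\to\infty$, so $\varepsilon_1(K_s)$ is convex. Replacing $A$ by $A+bI$ shows that $e^{-2bs}\varepsilon_1(K_s)$ is convex for every real $b$, which implies log-convexity as in [10]. The proof in [10] uses open paths, whose barycenter term is negligible only for long times. For closed paths that term vanishes exactly.

Shear modulus: The quantity $P+\Phi/V$ vanishes in extensive thermodynamics. Relation (34) shows that its positive value in a finite Bose gas forces a resistance to shear. For containers with enough reflection symmetries, the minimality of the unstrained shape can also be obtained by symmetrization [9, 10]. Result 4 adds a quantitative modulus and covers chiral containers.

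Shape of scalar pressure: By (31), this shape has $[W]$ close to $\frac13S\,I$ in a large container. Equality characterizes Petty's position of minimal surface area [21]. For Maxwell-Boltzmann particles, Result 2 gives uniqueness at every temperature and volume. This is the positive-temperature counterpart of the unique Faber-Krahn position of [10].

Limitations: For a large box and diagonal $A$, one has $w=-\sum_l\ln\big(1-\Lambda/(2L_l)\big)$ up to exponentially small terms, and $w''/\operatorname{tr}(A^2[D])\to1$. The best lower constant in (24) thus lies between $1/4$ and $1$, and we have not determined it. The constants $C(\xi_1)$ and $\xi_0$ have not been evaluated. Uniqueness for condensed bosons remains open when the container is not a linear image of an irreducible one.

# 6. Conclusions

The matrix equation of state of the ideal Fermi and Bose gases has been established for hard walls of any convex shape, exactly in (15) and with a uniform surface expansion in (31). The momentum variances that determine the pressure also bound the stiffness of the one-particle free energy, through the inequality (24), at every temperature and without any symmetry.

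This inequality gives the lower bound (34) on the shear modulus of the Bose gas. Combined with the surface expansion, it shows that a convex container has a single shape of scalar pressure in the ranges stated in Result 5. The example (39) shows that the Pauli principle can destroy both properties in the degenerate regime.
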